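\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\Car}{{\mathsf C}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\wh}{\widehat}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{fil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Class field theory via Weil differentials]
{Ramified class field theory for curves over local fields via Weil differentials}
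\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Krishna and Majumder on the ramified
class field theory of curves over local fields of positive characteristic.
The duality theory of logarithmic Hodge-Witt sheaves is replaced by the fact
that the Weil differentials of a function field form a one-dimensional vector
space. One argument covers projective curves, curves with modulus and affine
curves.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The abelian \'etale covers of a smooth projective curve over a local field were
described by Bloch \cite{Bloch}, Saito \cite{Saito}, Kato-Saito \cite{KS-Ann}
and Yoshida \cite{Yoshida}. Hiranouchi \cite{Hir-1}, \cite{Hir-2} extended the
theory to open curves, but left open the $p$-primary part of the kernel of the
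reciprocity map in characteristic $p$. This part was settled by Krishna and
Majumder \cite{KM}, by means of a duality theorem for logarithmic Hodge-Witt
cohomology with modulus. The purpose of this paper is to prove their class
field theory directly, with Artin-Schreier theory and the Riemann-Roch theorem
in place of this duality.

\subsection{Main results}\label{sec:MR}
Let $k$ be a local field of characteristic $p>0$, and let $K$ be the function
field of a connected smooth projective curve $X$ over $k$. By a \emph{modulus}
we shall mean a formal sum $D=\sum_x n_x[x]$ of closed points, where the
$n_x\in\{0,1,2,\ldots,\infty\}$ are almost all zero. In \S~\ref{sec:Curve} we
recall the reciprocity map
\[
\rho_{X|D}\colon C(X,D)\to\pi^{\ab}_1(X,D).
\]
If $D$ is a divisor, this is Hiranouchi's reciprocity map with modulus. If $S$
is a finite set with complement $X^o$ and $D=\infty S:=\sum_{x\in S}\infty[x]$,
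it is the map $\rho_{X^o}\colon C(X^o)\to\pi^{\ab}_1(X^o)$ of \cite{KM}. Write
$C(X,D)_0$ for the kernel of the norm to $k^\times$, and $(-)^\star$ for the
group of continuous characters.

\begin{thm}\label{thm:Main}
The following hold for every modulus $D$.
\begin{enumerate}
\item
The map $\rho_{X|D}\colon C(X,D)/n\to\pi^{\ab}_1(X,D)/n$ is injective for all
$n\ge1$.
\item
The kernel of $\rho_{X|D}$ is the maximal divisible subgroup of $C(X,D)$.
\item
The group $\rho_{X|D}(C(X,D)_0)$ is infinite as soon as $n_x\ge2$ for some $x$.
\item
There is an exact sequence
\[
0\to(\Q/\Z)^r\to\pi^{\ab}_1(X,D)^\star\to C(X,D)^\star_\tor\to0,
\]
in which the integer $r\ge0$ depends only on $X$.
\end{enumerate}
\end{thm}

This contains \cite[Thms.~1.1, 1.2]{KM}. Item (3) is a little sharper than the
statement there, which is proved by an example on $\mathbb{P}^1_k$. The
prime-to-$p$ parts of (1) and (2) go back to \cite{Hir-2}, and the preprint
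\cite{Hir-3} considers the $p$-part of (2) when $r=0$. For earlier existence
theorems related to (4), see \cite[Chap.~I, \S~5]{KS-2}, \cite{Saito} and
\cite{Hir-2}.

We also recover \cite[Thm.~1.3]{KM}. It concerns the topological group
$\wh C(X^o)=\varprojlim_D C(X,D)$, where $D$ runs through the effective
divisors supported on $S$.

\begin{thm}\label{thm:Limit}
Items {\rm (1)}, {\rm (2)} and {\rm (4)} of Theorem~\ref{thm:Main} hold for the
induced map $\wh\rho_{X^o}\colon\wh C(X^o)\to\pi^{\ab}_1(X^o)$.
\end{thm}

The group $C(X,D)$ is the quotient of an idele group $I(D)$ by the image of
$K_2(K)$. Let $J(D)$ be obtained from $I(D)$ by replacing each local $K$-group
with the corresponding local Galois group. The reciprocity map is induced by a
composition
\[
I(D)\xrightarrow{\ \tau\ }J(D)\xrightarrow{\ \sigma\ }\pi^{\ab}_1(X,D),
\]
and we prove one result about each arrow.

\begin{thm}\label{thm:Local}
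For all $D$ and $n\ge1$, the map $\tau\colon I(D)/n\to J(D)/n$ is injective.
\end{thm}

\begin{thm}\label{thm:Global}
For all $D$ and $n\ge1$, the sequence
\[
K_2(K)\xrightarrow{\ \tau\ }J(D)/n\xrightarrow{\ \sigma\ }\pi^{\ab}_1(X,D)/n
\]
is exact.
\end{thm}

Theorem~\ref{thm:Local} is purely local. It is essentially contained in
\cite[\S~4]{KM}, where it is derived from Grothendieck's local duality. We
prove it by a calculation with power series. For $p\nmid n$,
Theorem~\ref{thm:Global} is a fragment of a Poitou-Tate sequence (cf.
\cite{HSS}, \cite{Izq}). The new ingredient of this paper is the case $n=p^m$
and its elementary proof.

\subsection{Overview of proofs}\label{sec:Outline}
The proof in \cite{KM} starts from the duality theorem of Kato-Saito for $X$.
It then constructs pairings of de Rham-Witt complexes with modulus, topologizes
their cohomology, and proves a duality after profinite completion. Later work
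\cite{Maj}, \cite{KM-2} develops this method by means of a filtered de
Rham-Witt complex. We use none of these steps, and we do not reprove these
duality theorems.

Two things make the passage to $J(D)$ useful. First, its summands are full
character groups, so one can enlarge $D$ simply by extending characters. This
reduces Theorem~\ref{thm:Global} to affine curves. Second, the abelian
fundamental group of an affine curve has no $p$-torsion, which reduces $n=p^m$
to $n=p$. What remains is to describe the characters of the adeles of $X$ which
kill $K$ and all elements $a^p-a$. A geometric series shows that such a
character is continuous for the topology of $k$. It is therefore given by a
differential form. This form is fixed by the Cartier operator, and so comes
from $K_2(K)$.

The model for this last step is the classical treatment of $p$-extensions of
global function fields by residues (\cite{KawSat}, \cite[Chap.~VI]{AT}). The
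automatic continuity is an elementary counterpart of the discreteness of
$H^2(X,\Z/p)$ in \cite{KS-Ann} and \cite{KRS}.

Item (1) of Theorem~\ref{thm:Main} is immediate from Theorems~\ref{thm:Local}
and~\ref{thm:Global}, and (2) follows from (1) in a standard way. The same
geometric series gives (3), and the surjectivity in (4) is a second application
of Theorem~\ref{thm:Global}.

The main results that we quote are local class field theory in dimensions one
and two, the reciprocity law which defines $\rho_{X|D}$, the theorems of
Bloch-Gabber-Kato and Merkurjev-Suslin on $K_2$ of fields, and \'etale duality
with coefficients prime to $p$. All of them are also used in \cite{KM}. From
the class field theory of $X$ we need only Saito's theorem on completely split
covers, which identifies the first term in (4).

\subsection{Notations}\label{sec:Notn}
For an abelian group $M$, we write ${}_nM$ for its $n$-torsion, $M\{\ell\}$ for
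its $\ell$-primary torsion and $M\{p'\}$ for its prime-to-$p$ torsion. We put
$M^\vee=\Hom(M,\Q/\Z)$. An element of $M^\vee$ lies in $nM^\vee$ if and only if
it kills ${}_nM$. The group $\Q/\Z$ is discrete, and we identify its
$p$-torsion with $\F_p$. Cohomology with torsion coefficients is \'etale, and
$H^1(Y)=H^1(Y,\Q/\Z)$. For a field $E$, we put $G_E=H^1(E)^\vee$ and write
$\Omega^2_E$ for the absolute $2$-forms. We let $\wp(a)=a^p-a$.

The letter $x$ always denotes a closed point of $X$. We let $A_x$ be the
Henselization of $\sO_{X,x}$, with maximal ideal $\fm_x$ and fraction field
$K_x$. Completions of these are indicated by a hat. Replacing $k$ by
$H^0(X,\sO_X)$, we shall assume that $X$ is geometrically connected. This
changes nothing except the norm map, about which we use only that it factors
through $C(X,0)$.

\section{Reciprocity for 2-local fields}\label{sec:Loc}
This section contains all the local arguments. We fix $x$ and write $F=K_x$,
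$A=A_x$, $\fm=\fm_x$ and $\ff=k(x)$. Let $v$ be the normalized valuation of
$F$. We choose identifications $\wh F=\ff((\pi))$ and $\ff=\F_q((t))$, where
the first need not be $k$-linear. Recall that $F$ and $\wh F$ have the same
absolute Galois group.

\subsection{The two filtrations}\label{sec:Fil}
For $1\le i<\infty$, let $U_i=1+\fm^i$ and let $\Fil_iK_2(F)$ be the subgroup
generated by the symbols $\{U_i,F^\times\}$. Let $\Fil_0K_2(F)$ be the kernel
of the tame symbol $\partial\colon K_2(F)\to\ff^\times$, and let
$\Fil_\infty K_2(F)=0$. We use the same notations for $\wh F$. For
$1\le i<\infty$, we have
\begin{equation}\label{eqn:K-fil}
p\Fil_iK_2(F)\subseteq\Fil_{pi}K_2(F),\qquad
\frac{K_2(F)}{\Fil_iK_2(F)}\xrightarrow{\ \cong\ }
\frac{K_2(\wh F)}{\Fil_iK_2(\wh F)}.
\end{equation}
The inclusion holds because $U_i^p\subseteq U_{pi}$. For the isomorphism, note
that each side is the quotient of $(F^\times/U_i)^{\otimes2}$ by the Steinberg
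relations. These are the same for the two fields because $F$ is dense in
$\wh F$.

Let $\delta_m\colon W_m(F)\to{}_{p^m}H^1(F)$ be the Artin-Schreier-Witt
surjection. For $0\le j\le\infty$, let $H_{j,m}$ be the group of all
$\delta_m(a_1,\ldots,a_m)$ such that $p^{m-s}v(a_s)\ge-j$ for every $s$. We
have $\delta_m(0,\ldots,0,a)=\delta_1(a)$ and
$p\,\delta_m(a_1,\ldots,a_m)=\delta_{m-1}(a_1,\ldots,a_{m-1})$. Hence, with
$H_{j,0}=0$,
\begin{equation}\label{eqn:H-fil}
H_{j,1}\subseteq H_{j,m},\qquad pH_{j,m}=H_{\lfloor j/p\rfloor,m-1}.
\end{equation}
The group $H_{0,m}={}_{p^m}H^1(\ff)$ consists of unramified characters. Kato's
filtration is
\[
\Fil_{-1}H^1(F)=H^1(\ff),\qquad
\Fil_jH^1(F)=H^1(F)\{p'\}\oplus\bigcup_mH_{j,m}\quad(0\le j\le\infty).
\]
We agree that $\infty-1=\infty$. We write $\delta$ for $\delta_1$, and also for
the analogous maps on $\wh F$ and $K$. Note that $\delta(\wh\fm)=0$.

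\subsection{Residues}\label{sec:Res}
Let $E$ be one of $K$, $F$ and $\wh F$. Since $[E:E^p]=p^2$, the $E$-vector
space $\Omega^2_E$ has dimension one, and the Cartier operator $\Car$ is
defined on all of it. The theorem of Bloch-Gabber-Kato \cite[Thm.~2.1]{BK} says
that
\begin{equation}\label{eqn:BGK}
\dlog\colon K_2(E)/p\xrightarrow{\ \cong\ }
\{\theta\in\Omega^2_E\mid\Car\theta=\theta\}.
\end{equation}
The maps $\Omega^2_K\to\Omega^2_F\to\Omega^2_{\wh F}$ are injective. Indeed, if
$t',\pi'\in K$ are congruent to $t,\pi$ modulo $\pi^2$, then
$dt'\wedge d\pi'\ne0$ in $\Omega^2_{\wh F}$.

Put $\omega_0=\dlog t\wedge\dlog\pi$. For
$\theta=\sum c_{s,j}t^s\pi^j\,\omega_0\in\Omega^2_{\wh F}$ with
$c_{s,j}\in\F_q$, one has
\[
\Car\theta=\sum c_{ps,pj}^{1/p}\,t^s\pi^j\,\omega_0,
\]
and one defines $\Res(\theta)=\Tr_{\F_q/\F_p}(c_{0,0})$. Since
$\Res\circ\,\Car=\Res$, we get
\begin{equation}\label{eqn:adjoint}
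\Res(a^p\theta)=\Res(a\,\Car\theta)\qquad(a\in\wh F).
\end{equation}
We put $v(h\omega_0)=v(h)$. For $1\le i\le\infty$, we then have
\begin{equation}\label{eqn:nondeg}
\Res(a\theta)=0\ \text{ for all $a\in\wh F$ with $v(a)>-i$}
\quad\Longrightarrow\quad v(\theta)\ge i.
\end{equation}
For if $\theta=h\omega_0$ with $v(h)<i$, we can take $a=c/h$, where $c\in\F_q$
has nonzero trace.

\subsection{The reciprocity homomorphism}\label{sec:Kato}
Cup product and Kato's invariant define a pairing
$\langle\ ,\ \rangle\colon K_2(\wh F)\times H^1(F)\to\Q/\Z$, which we also
apply to elements of $K_2(F)$. It has the following known properties. The signs
in (K1) and (K3) depend on conventions and play no role.
\begin{enumerate}
\item[(K1)]
If $\chi\in H^1(\ff)$, then
$\langle\xi,\chi\rangle=\chi(\rho_\ff(\partial\xi))$, where $\rho_\ff$ is the
classical reciprocity map \cite[\S~6]{Kato-1}. The map $\rho_\ff$ induces
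isomorphisms $\ff^\times/n\cong G_\ff/n$ for all $n\ge1$, and
$H^1(\ff)\cong(\ff^\times)^\star_\tor$.
\item[(K2)]
For $i\ge1$, the annihilator of $\Fil_iK_2(F)$ in $H^1(F)$ is
$\Fil_{i-1}H^1(F)$ \cite[Thm.~3.2, Prop.~6.5, Rem.~6.6]{Kato-Swan}.
\item[(K3)]
One has $\langle\xi,\delta a\rangle=\Res(a\dlog\xi)$ for $a\in\wh F$. This is
the explicit form of the pairing on ${}_pH^1(F)$ (\cite[\S~3]{Kato-2},
\cite{Parshin}).
\item[(K4)]
If $p\nmid n$, the pairing induces
$K_2(F)/n\cong H^2(F,\mu_n^{\otimes2})\cong G_F/n$ (\cite{MS},
\cite[Thm.~I.2.17]{Milne}).
\item[(K5)]
The pairing induces $H^1(F)\cong K_2(\wh F)^\star_\tor$ for the Kato topology
(\cite[\S~8, Thm.~2]{Kato-1}, \cite[\S~3.5]{Kato-2}).
\end{enumerate}

We recall the topology in (K5). The ring $\ff[[\pi]]$ carries the product of
the valuation topologies of $\ff$. The group $\wh F^\times$ is topologized so
that $\ff[[\pi]]^\times$ is an open subgroup, and $F^\times$ has the subspace
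topology. In both groups, every neighborhood of $1$ contains some $U_i$. For
$E\in\{F,\wh F\}$, a character $\phi$ of $K_2(E)$ is continuous if and only if
$(a,b)\mapsto\phi\{a,b\}$ is locally constant on $E^\times\times E^\times$. We
give $K_2(F)/\Fil_iK_2(F)$ the quotient topology if $i\ge1$, and the valuation
topology of $\ff^\times$ if $i=0$.

\begin{lem}\label{lem:Loc-exist}
For $0\le i\le\infty$, the map
$\Fil_{i-1}H^1(F)\to(K_2(F)/\Fil_iK_2(F))^\star_\tor$ is bijective.
\end{lem}
\begin{proof}
By (K1), (K2) and (K5), it suffices to show that
$K_2(\wh F)^\star\to K_2(F)^\star$ is bijective. Let $E\in\{F,\wh F\}$ and
$\phi\in K_2(E)^\star$. Then $\phi$ kills $\{U_j,U_j\}$ for some $j\ge1$.
Suppose that $v(y)\in\{j,j+1\}$ and $w\in U_{2j+1}$. The element
$u=w+(1-w)/y$ lies in $U_j$, and $1-uy=w(1-y)$. The Steinberg relations for
$uy$ and $y$ give $\{y,w\}=-\{u,1-uy\}$, which is killed by $\phi$. As such
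elements $y$ generate $E^\times$, the character $\phi$ kills
$\Fil_{2j+1}K_2(E)$.

By \eqref{eqn:K-fil}, the restriction map is therefore injective, and every
$\phi\in K_2(F)^\star$ extends to a character $\wh\phi$ of some
$K_2(\wh F)/\Fil_NK_2(\wh F)$. The function $\wh\phi\{a,b\}$ is invariant under
$U_N\times U_N$, so we need to check its local constancy only at the points of
$F^\times\times F^\times$. Such a point has an open neighborhood $W$ in
$\wh F^\times\times\wh F^\times$ such that the function is constant on
$W\cap(F^\times\times F^\times)$. By density, this intersection meets the
$(U_N\times U_N)$-coset of every point of $W$. So the function is constant on
$W$.
\end{proof}

\subsection{Injectivity with finite coefficients}\label{sec:Loc-inj}
The symbols in the next proof are the usual generators of the graded pieces of
$K_2$ (cf. \cite[\S~2]{Kato-1}, \cite{Parshin}). The passage from $i$ to
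$\lceil i/p\rceil$ is the one used for sheaves in \cite{JSZ} and
\cite[\S~4]{KM}.

\begin{prop}\label{prop:Loc-p}
Let $1\le i\le\infty$ and $m\ge1$. If $\xi\in K_2(F)$ is orthogonal to
$H_{i-1,m}$, then $\xi\in\Fil_iK_2(F)+p^mK_2(F)$.
\end{prop}
\begin{proof}
Suppose first that $m=1$. Then $v(\dlog\xi)\ge i$ by (K3) and
\eqref{eqn:nondeg}. If $i=\infty$, we conclude by \eqref{eqn:BGK}. So let
$i<\infty$.

Consider a form $\theta=(b\pi^j+\cdots)\omega_0$ fixed by $\Car$, where
$b\in\ff$, $j\ge i$, and the dots stand for higher powers of $\pi$. If
$p\nmid j$, we have
\[
\dlog\{t,1+j^{-1}b\pi^j\}=(b\pi^j+\cdots)\omega_0.
\]
If $p\mid j$, the coefficient of $\pi^{j/p}$ in $\Car\theta=\theta$ vanishes.
This means that $b=\sum_{p\nmid s}b_st^s$. With
$c=\sum_{p\nmid s}s^{-1}b_st^s$, we have
\[
\dlog\{1+c\pi^j,\pi\}=(b\pi^j+\cdots)\omega_0.
\]
In both cases, subtraction leaves a form of valuation $>j$ which is still fixed
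by $\Car$. We start with $\dlog\xi$ and do this for $j=i,i+1,\ldots$. The
products of the units of each kind converge $\pi$-adically, and we obtain
$u,w\in1+\wh\fm^i$ such that $\dlog\xi=\dlog(\{t,u\}+\{w,\pi\})$. By
\eqref{eqn:BGK}, the image of $\xi$ lies in $\Fil_iK_2(\wh F)+pK_2(\wh F)$. We
return to $F$ by \eqref{eqn:K-fil}.

Now let $m\ge2$ and $i'=\lceil i/p\rceil$. By the case just proved,
$\xi=\zeta+p\xi'$ with $\zeta\in\Fil_iK_2(F)$. By (K2) and \eqref{eqn:H-fil},
the element $\xi'$ is orthogonal to $pH_{i-1,m}=H_{i'-1,m-1}$. Induction gives
$\xi'\in\Fil_{i'}K_2(F)+p^{m-1}K_2(F)$. This suffices, since
$p\Fil_{i'}K_2(F)\subseteq\Fil_iK_2(F)$.
\end{proof}

\begin{cor}\label{cor:Loc-inj}
Let $0\le i\le\infty$ and $n\ge1$. If $\xi\in K_2(F)$ is orthogonal to
${}_n\Fil_{i-1}H^1(F)$, then $\xi\in\Fil_iK_2(F)+nK_2(F)$.
\end{cor}
\begin{proof}
For $i=0$, this is (K1). For $i\ge1$, we may assume that $n$ is a prime power.
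We apply (K4) if $p\nmid n$, and Proposition~\ref{prop:Loc-p} otherwise.
\end{proof}

\section{Reciprocity map for curves}\label{sec:Curve}
We now define the groups of \S~\ref{sec:MR} and collect some standard facts
about fundamental groups. We fix a modulus $D=\sum_xn_x[x]$. The restriction of
$\chi\in H^1(K)$ to $K_x$ is denoted by $\chi_x$.

\subsection{The idele class groups}\label{sec:ICG}
We let
\[
I(D)=\bigoplus_x\frac{K_2(K_x)}{\Fil_{n_x}K_2(K_x)},\qquad
J(D)=\bigoplus_x\bigl(\Fil_{n_x-1}H^1(K_x)\bigr)^\vee.
\]
The summands are $k(x)^\times$ and $G_{k(x)}$ if $n_x=0$, and they are
$K_2(K_x)$ and $G_{K_x}$ if $n_x=\infty$. The local pairings define a map
$\tau\colon I(D)\to J(D)$, by (K1) and (K2).

\begin{proof}[Proof of Theorem~\ref{thm:Local}]
Apply Corollary~\ref{cor:Loc-inj} to each summand.
\end{proof}

The class group $C(X,D)$ is the cokernel of the diagonal map $K_2(K)\to I(D)$,
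with the quotient of the direct sum topology. Thus a character of $C(X,D)$ is
continuous if and only if it is continuous on each summand of $I(D)$. We use
the same letter for an element of $K_2(K)$ and its image in $I(D)$. We let
\[
\Fil_DH^1(K)=\{\chi\in H^1(K)\mid\chi_x\in\Fil_{n_x-1}H^1(K_x)
\text{ for all }x\},
\]
and we let $\pi^{\ab}_1(X,D)$ be the profinite group $(\Fil_DH^1(K))^\vee$.
Note that $\Fil_{\infty S}H^1(K)=H^1(X\setminus S)$. For divisors and for
$D=\infty S$, these are the definitions of \cite[\S~5]{KM}.

We define $\sigma\colon J(D)\to\pi^{\ab}_1(X,D)$ by
$\sigma(g)(\chi)=\sum_xg_x(\chi_x)$. The reciprocity law (\cite{Saito},
\cite[\S~3]{Hir-2}) states that
\begin{equation}\label{eqn:Rec-law}
\sum_x\langle\eta,\chi_x\rangle=0\qquad(\eta\in K_2(K),\ \chi\in H^1(K)).
\end{equation}
Hence the sequence in Theorem~\ref{thm:Global} is a complex, and $\sigma\tau$
descends to $C(X,D)$. The resulting map is $\rho_{X|D}$.

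\subsection{Torsion in the fundamental groups}\label{sec:Tor}
We shall use the following three facts.
\begin{enumerate}
\item[(F1)]
If $V$ is a connected affine Noetherian $\F_p$-scheme, then $\pi^{\ab}_1(V)$
has no $p$-torsion. Indeed, $H^1(V)/p$ embeds in $H^2(V,\Z/p)$, which is zero
by Artin-Schreier theory.
\item[(F2)]
The kernel of $\pi^{\ab}_1(X)\to G_k$ is topologically finitely generated,
being a quotient of $\pi_1(X_{\bar k})$ \cite[Exp.~X, Thm.~2.9]{SGA1}.
\item[(F3)]
If $p\nmid n$ and $U\subseteq X$ is a dense open subset, then
\[
H^3_c(U,\mu_n^{\otimes2})\times H^1(U,\Z/n)\to
H^4_c(U,\mu_n^{\otimes2})\cong\Z/n
\]
is a perfect pairing of finite groups. This is the combination of Poincar\'e
duality and Tate's local duality (cf. \cite{Saito-D}, \cite[Thm.~9.9]{GKR}).
\end{enumerate}

\begin{lem}\label{lem:Exponent}
For every prime $\ell$, the group $\pi^{\ab}_1(X,D)\{\ell\}$ has finite
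exponent.
\end{lem}
\begin{proof}
If $\ell\ne p$, then $\pi^{\ab}_1(X,D)/\ell$ is finite by (F3). So the
pro-$\ell$ part of $\pi^{\ab}_1(X,D)$ is a finitely generated $\Z_\ell$-module.

For $\ell=p$, let $V\subseteq X$ be the complement of the points with
$n_x=\infty$. Choose $e$ such that $p^e\ge n_x$ for all $x\in V$. By
\eqref{eqn:H-fil}, multiplication by $p^e$ sends $\Fil_DH^1(K)\{p\}$ into its
subgroup $H^1(V)\{p\}$. Dually, $p^e$ kills the pro-$p$ part of the kernel of
$\pi^{\ab}_1(X,D)\to\pi^{\ab}_1(V)$. If $V\ne X$, then
$\pi^{\ab}_1(V)\{p\}=0$ by (F1). If $V=X$, this group is finite by (F2),
because $G_k\{p\}=0$ by (F1).
\end{proof}

\section{The global exact sequence}\label{sec:Global}
The goal of this section is Theorem~\ref{thm:Global}. The main step is
Proposition~\ref{prop:Key}.

\subsection{Characters of the adeles}\label{sec:Adeles}
Let $\A$ be the restricted product of the fields $\wh K_x$ with respect to the
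rings $\wh A_x$. For a divisor $E=\sum_xe_x[x]$, let
$\A(E)=\prod_x\wh\fm_x^{-e_x}$. Recall that
$\A/(K+\A(E))=H^1(X,\sO_X(E))$ has finite dimension over $k$, and vanishes if
$\deg E$ is large. A \emph{Weil differential} is a $k$-linear map
$\lambda\colon\A\to k$ which kills $K+\A(E)$ for some $E$. Under
$(f\lambda)(a)=\lambda(fa)$, the Weil differentials form a $K$-vector space of
dimension one. These facts hold over any field of constants
\cite[\S~1.5]{Stich}.

For $E\ge0$, we put $V_E=\A/(K+\A(-E))$ and give it the topology of a
finite-dimensional vector space over the local field $k$. The $p$-th power map
of $\A$ induces a $p$-linear endomorphism $\Phi$ of $V_E$, and $\wp=\Phi-1$.

\begin{lem}\label{lem:Open}
The subgroup $\wp V_E$ is open in $V_E$.
\end{lem}
\begin{proof}
For the sup norm attached to a basis, there is a constant $c$ such that
$\|\Phi a\|\le c\|a\|^p$ for all $a$. If $a$ is small, the series
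$b=-\sum_{j\ge0}\Phi^ja$ therefore converges, and $\wp b=a$.
\end{proof}

For $\eta\in K_2(K)$, we define an additive map $\mu_\eta\colon\A\to\F_p$ by
\[
\mu_\eta(a)=\sum_x\langle\eta,\delta a_x\rangle=\sum_x\Res_x(a_x\dlog\eta).
\]
The sum is finite by (K1). This map kills $\wp\A$, and it kills $K$ by
\eqref{eqn:Rec-law}. By (K1), it also kills $\A(-E)$, where $E$ is the sum of
the points at which $\eta$ has a nontrivial tame symbol. The converse is the
following.

\begin{prop}\label{prop:Key}
Let $\mu\colon\A\to\F_p$ be an additive map which kills $K+\wp\A+\A(-E)$ for
some $E\ge0$. Then $\mu=\mu_\eta$ for an element $\eta\in K_2(K)$, which is
unique modulo $p$.
\end{prop}
\begin{proof}
If $\mu_\eta=0$, then $\dlog\eta=0$ by \eqref{eqn:nondeg} at any one point.
Uniqueness thus follows from \eqref{eqn:BGK}.

Fix a nonzero continuous character $\psi\colon k\to\F_p$. By the self-duality
of $k$ \cite[Chap.~II, Thm.~3]{Weil}, every continuous character of $V_E$ is
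the composition of a linear form with $\psi$. Lemma~\ref{lem:Open} shows that
$\mu$ is continuous on $V_E$. Hence $\mu=\psi\circ\lambda$ for a Weil
differential $\lambda$.

Let $\eta_0$ be the symbol of a $p$-basis of $K$. Then $\dlog\eta_0\ne0$, so
that $\mu_{\eta_0}\ne0$. The previous paragraph applies to $\mu_{\eta_0}$ as
well, and gives $\mu_{\eta_0}=\psi\circ\lambda_0$ for a Weil differential
$\lambda_0\ne0$. We write $\lambda=f\lambda_0$ with $f\in K$, and put
$\omega=f\dlog\eta_0\in\Omega^2_K$. Then
\[
\mu(a)=\mu_{\eta_0}(fa)=\sum_x\Res_x(a_x\omega).
\]
Now fix one point $x$. For every $a\in\wh K_x$, we get from \eqref{eqn:adjoint}
that
\[
0=\mu(\wp a)=\Res_x\bigl(a(\Car\omega-\omega)\bigr).
\]
So $\Car\omega=\omega$ by \eqref{eqn:nondeg}. By \eqref{eqn:BGK}, we have
$\omega=\dlog\eta$ for some $\eta\in K_2(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Global}}\label{sec:Pf-Global}
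We may assume that $n$ is a prime power. Let $g\in J(D)$ be such that
$\sigma(g)$ kills ${}_n\Fil_DH^1(K)$. We have to find $\eta\in K_2(K)$ with
$g-\tau(\eta)\in nJ(D)$.

\smallskip

\emph{Step 1: Reduction to an affine curve.}
Choose a finite set $T\ne\emptyset$ containing the supports of $D$ and $g$, and
let $U=X\setminus T$. Lift $g$ to an element
$g'\in\bigoplus_{x\in T}G_{K_x}\subseteq J(\infty T)$. Then $\sigma(g')$
induces a character of the source of the injection
\[
\frac{{}_nH^1(U)}{{}_n\Fil_DH^1(K)}\inj
\bigoplus_{x\in T}\frac{H^1(K_x)}{\Fil_{n_x-1}H^1(K_x)}.
\]
Extend it to a character $h$ of the target. Then $g'-h$ is another lift of $g$,
and $\sigma(g'-h)$ kills ${}_nH^1(U)$. An element $\eta$ which works for this
lift also works for $g$. We may therefore assume that $D=\infty T$ and that $g$
is supported on $T$.

\smallskip

\emph{Step 2: The case $n=p$.}
Let $\A_T=\prod_{x\in T}\wh K_x\times\prod_{x\in U}\wh A_x$, and define
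$\mu\colon\A_T\to\F_p$ by $\mu(a)=\sum_{x\in T}g_x(\delta a_x)$. This map kills
$\wp\A_T$ and $\A(-T)$. It kills $K\cap\A_T=\sO(U)$ by our hypothesis on $g$.
Since $T\ne\emptyset$, we have $\A=K+\A_T$. So $\mu$ extends to a character of
$\A/K$, and the extension kills $\wp\A\subseteq K+\wp\A_T$.
Proposition~\ref{prop:Key} gives $\mu=\mu_\eta$ for some $\eta$.

We evaluate this equality on each factor of $\A_T$. It shows that the
$x$-component of $g-\tau(\eta)$ kills $\delta(\wh K_x)={}_pH^1(K_x)$ if
$x\in T$, and kills $\delta(\wh A_x)={}_pH^1(k(x))$ if $x\in U$. Hence
$g-\tau(\eta)\in pJ(D)$.

\smallskip

\emph{Step 3: The case $n=p^m$ with $m\ge2$.}
By Step~2, we can write $g=\tau(\eta_1)+pg_1$ with $g_1\in J(D)$. Then
$p\,\sigma(g_1)=\sigma(g)\in p^m\pi^{\ab}_1(U)$. By (F1), this forces
$\sigma(g_1)\in p^{m-1}\pi^{\ab}_1(U)$. By induction on $m$, there is $\eta_2$
with $g_1-\tau(\eta_2)\in p^{m-1}J(D)$. We take $\eta=\eta_1+p\eta_2$.

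\smallskip

\emph{Step 4: The case $p\nmid n$.}
Here we follow the usual argument (cf. \cite{Saito}, \cite{Hir-2}). Consider
the exact sequence
\[
H^2(U,\mu_n^{\otimes2})\to\bigoplus_{x\in T}H^2(K_x,\mu_n^{\otimes2})\to
H^3_c(U,\mu_n^{\otimes2}).
\]
The boundary maps commute with cup products by $H^1(U,\Z/n)$, and the boundary
map $H^3(K_x,\mu_n^{\otimes2})\to H^4_c(U,\mu_n^{\otimes2})\cong\Z/n$ is the
local invariant. So (K4) and (F3) identify the second arrow with
$\sigma\colon\bigoplus_{x\in T}G_{K_x}/n\to\pi^{\ab}_1(U)/n$. Thus the class of
$g$ comes from some $\alpha\in H^2(U,\mu_n^{\otimes2})$. By the theorem of
Merkurjev-Suslin \cite{MS}, the restriction of $\alpha$ to $K$ is the class of
an element $\eta\in K_2(K)$. At a point of $U$, the residue of $\alpha$
vanishes, so the tame symbol of $\eta$ is an $n$-th power. It follows that
$g-\tau(\eta)\in nJ(D)$. \qed

\section{Class field theory with modulus}\label{sec:CFT}
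We can now prove Theorem~\ref{thm:Main}. The modulus $D$ remains arbitrary.

\subsection{Proofs of parts (1), (2) and (3)}\label{sec:Kernel}

\begin{proof}[Proof of (1)]
Let $\xi\in I(D)$ satisfy $\sigma\tau(\xi)\in n\pi^{\ab}_1(X,D)$.
Theorem~\ref{thm:Global} provides $\eta\in K_2(K)$ with
$\tau(\xi-\eta)\in nJ(D)$. Then $\xi-\eta\in nI(D)$ by Theorem~\ref{thm:Local}.
\end{proof}

\begin{proof}[Proof of (2)]
We argue as in \cite[Lem.~7.7]{JS}. A divisible subgroup has trivial image in a
profinite group. So it suffices to show that $\Ker(\rho_{X|D})$ is
$\ell$-divisible for each prime $\ell$. By Lemma~\ref{lem:Exponent}, some power
$\ell^e$ kills $\pi^{\ab}_1(X,D)\{\ell\}$. If $\rho_{X|D}(c)=0$, then
$c=\ell^{e+1}c'$ for some $c'$, by (1). The element $\rho_{X|D}(c')$ is
$\ell$-primary torsion. Hence $\ell^ec'\in\Ker(\rho_{X|D})$, and
$c=\ell(\ell^ec')$.
\end{proof}

\begin{proof}[Proof of (3)]
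Let $n_x\ge2$. The image of $\Fil_1K_2(K_x)$ in $C(X,D)$ dies in $C(X,0)$, so
it lies in $C(X,D)_0$. It is therefore enough to show that $\Fil_DH^1(K)$
induces infinitely many characters of $\Fil_1K_2(K_x)$.

Let $N$ be the inverse image of $\wp V_0$ under the $k$-linear map
$\fm_x^{-1}/A_x\to V_0$. By Lemma~\ref{lem:Open}, the subgroup $N$ is open, and
hence infinite. If the class of $a\in\fm_x^{-1}$ lies in $N$, there is $f\in K$
such that $f-a\in\wp\A+\A(0)$. The character $\chi=\delta f$ is unramified away
from $x$, and $\chi_x-\delta a$ is unramified. So $\chi$ lies in
$\Fil_DH^1(K)$, and it induces $\langle-,\delta a\rangle$ on $\Fil_1K_2(K_x)$.
If $a\notin A_x$, then $\delta a$ is ramified of order $p$, and this induced
character is nonzero by (K2). By additivity, distinct elements of $N$ give
distinct characters.
\end{proof}

\subsection{Dual of the reciprocity map}\label{sec:Dual}
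We shall use Saito's theorem on completely split covers. It states that
\begin{equation}\label{eqn:cs}
\Ker\Bigl(H^1(X)\to\prod_xH^1(k(x))\Bigr)\cong(\Q/\Z)^r
\end{equation}
for an integer $r\ge0$, called the rank of $X$ (\cite{Saito}; see also
\cite{Yoshida} and \cite[Cor.~5.1]{Hir-2}).

\begin{proof}[Proof of (4)]
We have $\pi^{\ab}_1(X,D)^\star=\Fil_DH^1(K)$. By Lemma~\ref{lem:Loc-exist}, an
element $\chi$ of this group induces a continuous character of finite order of
$C(X,D)$. By the same lemma, this character is zero if and only if $\chi_x=0$
for all $x$. So the kernel of the dual map is the group \eqref{eqn:cs}.

For the surjectivity, let $\phi\in C(X,D)^\star$ be killed by $n$. By
Lemma~\ref{lem:Loc-exist}, it is given by a family of characters
$\phi_x\in{}_n\Fil_{n_x-1}H^1(K_x)$ such that
\begin{equation}\label{eqn:family}
\sum_x\langle\eta,\phi_x\rangle=0\qquad(\eta\in K_2(K)).
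\end{equation}
For a finite set $T\ne\emptyset$ containing the support of $D$, let
\[
Y_T=\{\chi\in{}_nH^1(X\setminus T)\mid\chi_x=\phi_x\text{ for all }x\in T\}.
\]

We claim that $Y_T\ne\emptyset$. Otherwise, there is
$g\in\bigoplus_{x\in T}G_{K_x}$ which kills the image of
${}_nH^1(X\setminus T)$ but not $(\phi_x)_{x\in T}$. By
Theorem~\ref{thm:Global}, we have $g\in\tau(K_2(K))+nJ(\infty T)$. But the
character $h\mapsto\sum_xh_x(\phi_x)$ of $J(\infty T)$ kills this subgroup, by
\eqref{eqn:family}. This is a contradiction.

Next, $Y_T$ is finite. Indeed, fix $x\in T$. Two elements of $Y_T$ differ by an
$n$-torsion character of the cokernel of $G_{k(x)}\to\pi^{\ab}_1(X)$. This
cokernel is topologically finitely generated by (F2), since the image of
$G_{k(x)}$ in $G_k$ has finite index.

Finally, $Y_{T'}\subseteq Y_T$ for $T'\supseteq T$, because $\phi_x$ is
unramified for $x\notin T$. The nonempty finite sets $Y_T$ therefore have a
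common element $\chi$. It satisfies $\chi_x=\phi_x$ for all $x$. So it lies in
$\Fil_DH^1(K)$ and induces $\phi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Reciprocity for $\wh C(X^o)$}\label{sec:Limit}
It remains to deduce Theorem~\ref{thm:Limit}. We may assume that
$S=X\setminus X^o$ is not empty, and we regard it as a reduced divisor. Put
$C_j=C(X,jS)$ for $j\ge1$. Then $\wh C(X^o)=\varprojlim_jC_j$, with surjective
transition maps, and $H^1(X^o)=\bigcup_j\Fil_{jS}H^1(K)$. The $p$-part of the
next lemma is also a step in \cite[\S~9]{KM}. We derive it from
Propositions~\ref{prop:Loc-p} and~\ref{prop:Key}.

\begin{lem}\label{lem:ML}
For every $n\ge1$, the system $\{{}_nC_j\}_j$ satisfies the Mittag-Leffler
condition.
\end{lem}
\begin{proof}
By \eqref{eqn:K-fil}, the kernel of $C_j\to C_1$ is killed by a power of $p$.
So the system is constant if $p\nmid n$. We shall show that ${}_pC_{pj}\to C_j$
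is zero for large $j$. It follows by induction on $m$ that $\{{}_{p^m}C_j\}_j$
is pro-zero, which proves the lemma.

Let $\xi\in I(pjS)$ and $\eta\in K_2(K)$ satisfy $p\xi=\eta$ in $I(pjS)$. By
(K1) and (K2), the map $\mu_\eta$ kills $K+\A((pj-1)S)$, which is all of $\A$
for large $j$. So $\eta=p\eta'$ by Proposition~\ref{prop:Key}. Replacing $\xi$
by $\xi-\eta'$, we may assume that $p\xi=0$. The components of $\xi$ on $X^o$
then vanish, since $k(x)^\times$ has no $p$-torsion.

It remains to show, for $F=K_x$ and $\zeta\in K_2(F)$, that
$p\zeta\in\Fil_{pj}K_2(F)$ implies $\zeta\in\Fil_jK_2(F)$. Choose $m\ge1$ with
$p^m\ge j$. The element $\zeta$ is orthogonal to $pH_{pj-1,m+1}=H_{j-1,m}$. By
Proposition~\ref{prop:Loc-p}, there is $\zeta'$ such that
$\zeta-p^m\zeta'\in\Fil_jK_2(F)$. In particular,
$p^{m+1}\zeta'\in\Fil_1K_2(F)$. The group $K_2(F)/\Fil_1K_2(F)$ is isomorphic
to $K_2(\ff)\oplus\ff^\times$ \cite[Chap.~I, \S~4]{BT}, and $K_2$ of a field of
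characteristic $p$ has no $p$-torsion \cite{Izh}. Hence
$\zeta'\in\Fil_1K_2(F)$, and $p^m\zeta'\in\Fil_jK_2(F)$ by \eqref{eqn:K-fil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Limit}]
Suppose that $c=(c_j)\in\wh C(X^o)$ maps into $n\pi^{\ab}_1(X^o)$. By
Theorem~\ref{thm:Main}(1), each set $\{c'\in C_j\mid nc'=c_j\}$ is a nonempty
coset of ${}_nC_j$. By Lemma~\ref{lem:ML}, these sets have a nonempty inverse
limit. So $c\in n\wh C(X^o)$, which proves (1). Item (2) follows from (1) and
Lemma~\ref{lem:Exponent} exactly as in \S~\ref{sec:Kernel}.

A continuous character of $\wh C(X^o)$ kills the inverse image of a
neighborhood of zero in some $C_j$. It therefore comes from a continuous
character of the quotient $C_j$. Thus
$\wh C(X^o)^\star_\tor=\varinjlim_j(C_j)^\star_\tor$. We obtain (4) as the
direct limit of the exact sequences of Theorem~\ref{thm:Main}(4) for $D=jS$,
all of which have the first term \eqref{eqn:cs}.
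\end{proof}

\end{document}
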